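\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sep}{\operatorname{sep}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Directed spanning forests on the Ginibre ensemble and other determinantal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed spanning forest (DSF) joins each point of a point process in $\R^d$ to its nearest neighbour with a larger last coordinate. Its connectivity has so far been determined for point processes assembled from independent pieces. We study the DSF on determinantal processes: the Ginibre ensemble in every even dimension, and the Gaussian and Whittle--Mat\'ern models in every dimension. We prove that it is almost surely a single tree for $d=2,3$ and has infinitely many trees for $d\ge4$. For $d\ge 4$, two paths started at distance $r$ merge with probability of order $r^{3-d}$. Each path has an exact renewal structure and satisfies an invariance principle. The main tool is a deterministic estimate: given an observation of linear growth, the conditional intensity depends exponentially little on distant parts of the observation.
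\end{abstract}

\section{Introduction and main results}

Many communication networks are modelled by a random set of nodes and a local rule for passing on a message. In the \textit{directed spanning forest} (DSF) of Baccelli and Bordenave \cite{BB07}, each node forwards to the nearest node lying further along a given direction. The first question about this network is whether any two messages eventually follow the same route, that is, whether the forest is one tree.

The nodes of real networks tend to repel each other. Ghosh and Saha \cite{GhS20} raised the problem of understanding the DSF on strongly correlated, and in particular hyperuniform, point processes. They treated a lattice with bounded i.i.d.\ perturbations, which still has a finite range of dependence. The standard models of repulsion, in spatial statistics \cite{LMR15} and for wireless networks \cite{MS14,LBDA15}, are \textit{determinantal} processes with an infinite range of dependence. The best known is the planar Ginibre ensemble, in which the points outside a disc even determine the number of points inside \cite{GP17}. In this paper we settle the connectivity of the DSF on such processes in all dimensions.

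\medskip
\noindent\textbf{The model:} Let $d\ge2$. We write $x=(\bar x,x(d))\in\R^{d-1}\times\R$ and call $x(d)$ the height of $x$. The vertex set $V$ is the determinantal process with correlation functions $\det[K(x_i,x_j)]$, where $K$ is one of the following kernels. Here $\|K\|$ is the operator norm on $L^2(\R^d)$; the process exists only if $\|K\|\le1$.
\begin{itemize}
\item[(a)] \textit{The Ginibre ensemble.} We identify $\R^d$ isometrically with $\C^N$, $d=2N$, and take $\rho=\pi^{-N}$ in
\begin{equation}\label{eq:K}
K(x,y)=\rho\exp\bigl(\langle x,y\rangle-|x|^2/2-|y|^2/2\bigr),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Hermitian product. Then $K$ is a projection and $V$ is hyperuniform \cite{MKS21}.
\item[(b)] \textit{Gaussian kernels.} We identify $\R^d$ isometrically with any real subspace of some $\C^N$ and take \eqref{eq:K} with any $\rho>0$ for which $\|K\|<1$. This includes the real kernels $\rho e^{-|x-y|^2/2}$ and the thinned Ginibre ensembles.
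\item[(c)] \textit{Whittle--Mat\'ern kernels.} Here $K(x,y)=k(x-y)$ and $\widehat k(\xi)=\kappa(1+|\xi|^2)^{-m}$, with $m>d/2$ and $0<\kappa<1$.
\end{itemize}
All these processes are stationary. For $x\in\R^d$, let $h(x)$ be the point of $V$ with strictly larger height that is closest to $x$ in Euclidean distance. The DSF is the graph on $V$ with edges $\langle x,h(x)\rangle$. The path from $u\in\R^d$ is the sequence $u,h(u),h^2(u),\dots$, and two paths \textit{merge} if they share a point of $V$.

\begin{theorem}\label{thm:tree}
In each of the cases {\rm(a)--(c)}, the DSF is a.s.\ a single tree if $d=2$ or $d=3$, and a.s.\ consists of infinitely many trees if $d\ge4$.
\end{theorem}

For the planar Poisson process, connectivity was proved by Coupier and Tran \cite{CT13} and convergence to the Brownian web in \cite{CSST21}. The dichotomy between $d\le3$ and $d\ge4$ was first found for simpler drainage networks \cite{FLT04,GRS04} and for a discrete DSF \cite{RSS16}. For the Poisson DSF it was established only recently, by Garcia-Sanchez \cite{GS25}, for the $\ell^1$, $\ell^2$ and $\ell^\infty$ distances. Ghosh and Saha \cite{GhS20} proved, for their perturbed lattice and the $\ell^1$ distance, connectivity for $d=2,3$ and convergence to the Brownian web for $d=2$. All these proofs use independence to resample part of the configuration. For general stationary planar directed forests, \cite{GS26} shows that there is either one tree or infinitely many, and leaves open which assumptions decide between the two.

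Our second result gives the exact order of the merging probability when the forest is disconnected.

\begin{theorem}\label{thm:twopoint}
Let $d\ge4$. There are $c,C>0$ such that for all $u,v\in\R^d$ with $u(d)=v(d)$,
\[
c\,(1+|u-v|)^{3-d}\le\P(\text{the paths from $u$ and $v$ merge})\le C\,(1+|u-v|)^{3-d}.
\]
\end{theorem}

Both theorems rest on a renewal structure for one path, which also gives its scaling limit. Let $\pi^u(t)\in\R^{d-1}$ be the position at height $u(d)+t$ of the linearly interpolated path from $u$.

\begin{theorem}\label{thm:IP}
There is $\mu\in\R^{d-1}$ such that, for every $u$, the processes $n^{-1/2}(\pi^u(nt)-nt\mu)$, $t\ge0$, converge weakly to a Brownian motion with positive definite covariance.
\end{theorem}

The idea of the proof is that a path observes very little of $V$. In a ball of radius $R$ it sees about $R$ points and an empty region of volume about $R$. We show that the conditional intensity of $V$ given such a \textit{thin} observation is bounded above, bounded below and exponentially quasi-local. This contrasts with conditioning on everything outside a bounded set, which is studied in \cite{GY05,GP17,BQ17} and is where rigidity appears. We then prove the three theorems for every stationary point process satisfying these estimates (Definition \ref{def:QL}). The Poisson process does so trivially, so the Euclidean case of \cite{GS25} is included.

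The comparison of two distant paths with independent random walks follows the strategy of \cite{RSS16,GhS20,GS25}. Our renewal steps combine the splitting method for chains with infinite memory \cite{Ber87,CFF02} with conditioning on the whole future, as in \cite{SZ99}. We do not study the scaling limit of the whole planar forest. Nor do we treat slowly decaying kernels such as that of the Fermi sphere, and our hyperuniform examples all have even dimension.

Section \ref{sec:thin} states the estimates on conditional intensities. Section \ref{sec:explore} describes the exploration of a path. In Section \ref{sec:renewal} we construct the renewal steps and prove Theorem \ref{thm:IP}. Theorems \ref{thm:tree} and \ref{thm:twopoint} are proved in Section \ref{sec:trees}. Section \ref{sec:verify}, which can be read right after Section \ref{sec:thin}, proves the estimates for the kernels (a)--(c).

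\section{Conditional intensities on thin sets}\label{sec:thin}

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on the law of $V$ and on the parameter $D$ when one is present, but never on $\ell$ or $r$. We write $|A|$ for Lebesgue measure, $B(z,r)$ for the open ball, and $B^+(z,r)=\{y\in B(z,r):y(d)>z(d)\}$.

An \textit{observation} is a pair $O=(A,S)$ with $A\subset\R^d$ bounded and Borel and $S\subset\R^d$ finite. It records that $S\subset V$ and that $V$ has no other point in $A$. Unions of observations are taken componentwise. Let $\rho_n$ be the correlation functions of $V$ and $\P^!_S$ its reduced Palm measures. For $\#S=n$ and $x\notin S$ put
\[
J(A,S)=\rho_n(S)\,\P^!_S(V\cap A=\emptyset),\qquad
\lambda(x\mid A,S)=\frac{J(A,S\cup\{x\})}{J(A,S)} .
\]
If $S=\{s_1,\dots,s_n\}$ and $A(s)$ depends measurably on $s=(s_1,\dots,s_n)$, Campbell's formula gives
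\begin{equation}\label{eq:campbell}
\E\sum_{\text{distinct }s_1,\dots,s_n\in V}\varphi(s)\,\one\{(V\setminus S)\cap A(s)=\emptyset\}=\int\varphi(s)\,J(A(s),S)\,ds .
\end{equation}
Growing an empty half-ball continuously gives
\begin{equation}\label{eq:grow}
J(A\cup B^+(z,r),S)=J(A,S)\exp\Bigl(-\int_{B^+(z,r)\setminus A}\lambda\bigl(y\mid A\cup B^+(z,|y-z|),S\bigr)\,dy\Bigr).
\end{equation}

For $D,\ell\ge1$, we say that $O$ is \textit{$(D,\ell)$-thin at $x$} if
\[
\#(S\cap B(x,R))+|A\cap B(x,R)|\le D(\ell+R)\qquad\text{for all }R\ge0 .
\]
We measure clustering by $\sep(S)=\sum_{s\in S}\log_+\bigl(1/\dist(s,S\setminus\{s\})\bigr)$.

\begin{definition}\label{def:QL}
A stationary simple point process is \emph{quasi-local on thin sets} if it has a strictly positive version of $J$ satisfying \eqref{eq:campbell}, \eqref{eq:grow} and the following conditions, for all $D,\ell\ge1$.
\begin{itemize}
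\item[\rm(H1)] $J(A,S)\le C^{\#S}e^{-c|A|}$ for all observations.
\item[\rm(H2)] If $O$ is $(D,\ell)$-thin at $x$, then $\lambda(x\mid O)\le e^{C\ell^2}$. If also $\dist(x,S)\ge e^{-\ell}$, then $\lambda(x\mid O)\ge e^{-C\ell^2}$.
\item[\rm(H3)] Let $r\ge\ell$. If $O$ and $O'$ are $(D,\ell)$-thin at $x$, coincide in $B(x,r)$, and satisfy $\sep(S\cap B(x,r))\le Dr$, then
$|\lambda(x\mid O)-\lambda(x\mid O')|\le e^{C\ell^2-cr}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:QL}
The processes {\rm(a)--(c)} are quasi-local on thin sets.
\end{proposition}

We postpone the proof to Section \ref{sec:verify}. In Sections \ref{sec:explore}--\ref{sec:trees}, $V$ is any process that is quasi-local on thin sets.

\section{The exploration process}\label{sec:explore}

Consider a sequence $\gamma=(x_0,\dots,x_n)$ with strictly increasing heights. Its $i$-th step has length $r_i=|x_i-x_{i-1}|$, rise $\Delta_i=x_i(d)-x_{i-1}(d)$ and half-ball $B_i=B^+(x_{i-1},r_i)$. We call $\gamma$ a \textit{chain}, with \textit{tip} $x_n$, if no $x_j$ lies in any $B_i$. Its observation is $O(\gamma)=(\bigcup_iB_i,\{x_1,\dots,x_n\})$. A chain with $n=0$ is \textit{trivial}.

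By (H1) the point $h(x)$ exists a.s., and it is a.s.\ unique because $V$ has correlation functions. By \eqref{eq:campbell}, the first $n$ steps of the path from $x_0$ have density $J(O(\gamma))$ on the set of chains. Call two chains \textit{compatible} if their observed points are distinct and neither has an observed point in a half-ball of the other. Initial segments of two paths that have not merged are compatible, and have joint density $J(O(\gamma)\cup O(\gamma'))$.

Conditional probabilities given such segments, stopped by any rule that looks only at the steps already made, are therefore ratios of values of $J$. In particular, suppose that $O=(A,S)$ has been observed, that $y\notin A$ is higher than $z$, and that $B=B^+(z,|y-z|)$ misses $S$. By \eqref{eq:grow}, the conditional density of $h(z)$ at $y$ is
\begin{equation}\label{eq:step}
p(y\mid O,z)=\lambda(y\mid A_y,S)\exp\Bigl(-\int_{B\setminus A}\lambda(u\mid A_u,S)\,du\Bigr),\qquad A_u=A\cup B^+(z,|u-z|).
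\end{equation}

We penalize long steps and flat steps by the \textit{weight}
\[
w_i=1+r_i^d+\log_+(1/\Delta_i).
\]
Note that $e^{-w_i}\le\Delta_i\le r_i\le\sqrt{w_i}$. By Jensen's inequality, for any set $I$ of $m$ steps,
\begin{equation}\label{eq:jensen}
\sum_{i\in I}\Delta_i\ge m\exp\Bigl(-\frac1m\sum_{i\in I}w_i\Bigr).
\end{equation}

\begin{lemma}\label{lem:tail}
There is $D_0\ge1$ such that for the path from any point, and all $m\ge0$, $k\ge1$, $s\ge0$,
\[
\P\Bigl(\sum_{m<i\le m+k}w_i>D_0k+s\Bigr)\le C(m+1)^de^{-c(k+s)} .
\]
\end{lemma}

\begin{proof}
In any chain the balls $B(x_{i-1}+\frac{r_i}8e_d,\frac{r_i}{16})\subset B_i$ are disjoint. Indeed, suppose those with indices $i<j$ meet. Comparing heights gives $r_j<3r_i$, and then $|x_{j-1}-x_{i-1}|<\frac3{16}(r_i+r_j)<r_i$. This puts $x_{j-1}$ in $B_i$, which is impossible. Hence $|\bigcup_iB_i|\ge c\sum_ir_i^d$, and by (H1) the density of the first $k$ steps is at most $\prod_iCe^{-cr_i^d}$.

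It follows that $\E\exp(\theta\sum_{i\le k}w_i)\le C^k$ for small $\theta>0$, which gives the case $m=0$. For $m\geq 1$, this case shows that $|x_m-x_0|\le D_0m+k+s$ outside an event of probability $Ce^{-c(k+s)}$. By \eqref{eq:campbell} and (H1) with one more point, the expected number of points of $V$ within this distance of $x_0$ whose next $k$ steps weigh more than $D_0k+s$ is at most $C(m+k+s)^de^{-c(k+s)}$.
\end{proof}

A chain is \textit{$(D,\ell)$-tame} if, for every $m$, its last $m$ steps have total weight at most $Dm+\ell$.

\begin{lemma}\label{lem:geom}
Let $\gamma=(x_0,\dots,x_n)$ be $(D,\ell)$-tame, with $\ell\ge1$, and let $R\ge0$. The steps whose closed half-balls reach height $x_n(d)-R$ have total weight at most $C(\ell+R)$, and these half-balls lie within distance $C(\ell+R)$ of $x_n$. Consequently, if $x(d)\ge x_n(d)-D-\ell$, then $O(\gamma)=(A,S)$ is $(C,\ell)$-thin at $x$, and $\sep(S\cap B(x,r))\le Cr$ for $r\ge\ell$.
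\end{lemma}

\begin{proof}
For $m\ge\ell$ the last $m$ steps weigh at most $(D+1)m$. By \eqref{eq:jensen}, the top of $B_{n-m+1}$ has height at most $x_n(d)-e^{-D-1}m+\sqrt{(D+1)m}$. So the steps in question are among the last $C(\ell+R)$, which proves the first assertion. The second follows because $|B_i|\le Cw_i$, and because the distance from $x_i$ to the other points of the chain is at least the smaller rise of the steps adjacent to $x_i$.
\end{proof}

The next lemma compares the density of one step with and without some extra information.

\begin{lemma}\label{lem:step}
Let $\gamma=(x_0,\dots,x_n)$ be $(D,\ell)$-tame, with $n,\ell\ge1$, and let $O=O(x_0,\dots,x_{n-1})$. Let $O^e=(A^e,S^e)$ be $(D,\ell)$-thin at every point of $\overline{B_n}$, with $\dist(x_n,S^e)\ge1$. Put $p=p(x_n\mid O,x_{n-1})$ and $p^e=p(x_n\mid O\cup O^e,x_{n-1})$.
\begin{itemize}
\item[(i)] Both $p$ and $p^e$ lie between two positive constants depending only on $D$ and $\ell$.
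\item[(ii)] If $\dist(A^e\cup S^e,B_n)\ge r\ge\ell$, then $|\log(p^e/p)|\le e^{C\ell^2-cr}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $w_n\le D+\ell$. So $|B_n|\le C\ell$, and $x_n$ is at distance at least $e^{-D-\ell}$ from the other observed points. By Lemma \ref{lem:geom}, all observations appearing in \eqref{eq:step} are $(C,\ell)$-thin at every point of $\overline{B_n}$. By (H2), all the intensities there are at most $e^{C\ell^2}$, and those at $x_n$ are at least $e^{-C\ell^2}$. This proves (i). In (ii) the two integrals have the same domain, and corresponding intensities differ by at most $e^{C\ell^2-cr}$, by (H3) and Lemma \ref{lem:geom}.
\end{proof}

\section{Exploration process at renewal steps}\label{sec:renewal}

From now until the end of Section \ref{sec:trees}, fix $D\ge\max\{3^d+2,\,36D_0^2e^{4D_0}\}$. Along a chain define the \textit{excess}
\[
W_0=0,\qquad W_n=\max\{0,\,W_{n-1}+w_n-D\}.
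\]
The chain $(x_0,\dots,x_n)$ is $(D,\ell)$-tame exactly when $W_n\le\ell$. We call it, and the index $n$, \textit{clean} if $W_n=0$. Decomposing according to the last clean index and applying Lemma \ref{lem:tail}, we get
\begin{equation}\label{eq:queue}
\P(W_n>s)\le Cn^de^{-cs},\qquad
\P(W_i>0\text{ for all }m<i\le m+k)\le C(m+1)^de^{-ck}.
\end{equation}

By Lemma \ref{lem:geom} there is an integer $L>4d$ such that the half-balls of any clean chain with tip $z$ lie below height $z(d)+L-1$. A \textit{long step} is a step from the tip $z$ of a clean chain to a point $x$ of the cube
\[
U(z)=\lfloor z\rfloor+Le_d+[0,2)^d,
\]
where $\lfloor\cdot\rfloor$ acts on each coordinate. Its \textit{offset} is $\zeta=\lfloor x\rfloor-\lfloor z\rfloor-Le_d\in\{0,1\}^d$. After a long step, all half-balls lie strictly below height $x(d)+1$. Let $L'$ be an integer bounding the weight of every long step.

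\begin{proposition}\label{prop:renewal}
Let $(x_i)$ be the path from any point. On an enlarged probability space there are indices $\tau_0<\tau_1<\cdots$ such that, with $Y_j=\lfloor x_{\tau_j}\rfloor$, the following hold.
\begin{itemize}
\item[(i)] Each step $\tau_j$ is a long step, and its offset $\zeta_j$ is uniform on $\{0,1\}^d$.
\item[(ii)] The initial segment $(x_i)_{i<\tau_0}$, the offsets $\zeta_j$, $j\ge0$, and the blocks $(x_i-Y_{j-1})_{\tau_{j-1}\le i<\tau_j}$, $j\ge1$, are independent. The blocks have a common law, which does not depend on $x_0$.
\item[(iii)] The total weights of the initial segment and of a block have moments of all orders, bounded uniformly in $x_0$.
\end{itemize}
Moreover, condition the path to begin with any given clean chain. There is then an event of probability at least $c$, given which the continuation satisfies {\rm(i)--(iii)} and $\tau_0$ is its very first step.
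\end{proposition}

The increments $Y_j-Y_{j-1}\in\Z^d$ are thus i.i.d. Each is the sum of $\zeta_j$ and a function of the $j$-th block, and has positive height.

To prove the proposition we compare the path after a long step with a path that has no past. Let $\mathbf P_0$ be the law of the path $f=(f_0,f_1,\dots)$ from a point $f_0$ that is uniform on $[0,1)^d$ and independent of $V$. Let $G_n$ be the event that its first $n$ steps satisfy
\[
\Delta_1\ge1,\qquad w_i\le D-1\ \text{ for }i\le L',\qquad W_i\le M+i^{1/4}\ \text{ for all }i,
\]
and let $G=\bigcap_nG_n$. The first two conditions hold with positive probability, since $J>0$ and they are met by steps close to $2e_d$. By \eqref{eq:queue} we can therefore fix $M\ge L'$ so large that $\mathbf P_0(G)>0$. Put $\mathbf Q=\mathbf P_0(\,\cdot\mid G)$.

\begin{lemma}\label{lem:minor}
There are numbers $a_n\in(0,1]$ with $1-a_n\le Ce^{-cn}$ and the following property. Let $\gamma$ be a clean chain with tip $z$. Given $\gamma$, the density of the next point is at least $2^{-d}a_0$ on $U(z)$. Further, let $Y\in\lfloor z\rfloor+Le_d+\{0,1\}^d$, and let $(f_0,\dots,f_n)$ be a chain in $G_n$ with $n\ge1$. Then $(\gamma,Y+f_0,\dots,Y+f_n)$ is a chain, and the conditional density of its last step is at least $a_n$ times that of the last step of $(f_0,\dots,f_n)$ under $\mathbf P_0$.
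\end{lemma}

\begin{proof}
The chain $(\gamma,Y+f_0)$ is $(D,L')$-tame, so the first claim follows from Lemma \ref{lem:step}(i). Its observation $O^e$ lies strictly below the height of $Y+f_1$, because $\Delta_1\ge1$. So the concatenation is a chain.

Apply Lemma \ref{lem:step} to the chain $(Y+f_0,\dots,Y+f_n)$, with this $O^e$ and $\ell=M+n^{1/4}$, and use stationarity. Part (i) gives some $a_n>0$ for every $n$. For large $n$, \eqref{eq:jensen} shows that the last half-ball is at distance at least $cn$ from $O^e$. Part (ii) then bounds the logarithm of the ratio of the two densities by $e^{C\sqrt n-cn}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:renewal}]
\textit{Attempts.} At a clean index $m$ we may start an \textit{attempt}, which survives or dies at each later step according to independent coins. It survives step $m+1$ with probability $2^{-d}a_0\one\{x_{m+1}\in U(x_m)\}$ divided by the conditional density of that step. Put $Y=\lfloor x_{m+1}\rfloor$ and $f_i=x_{m+1+i}-Y$. For $n\ge1$ the attempt survives step $m+1+n$ with probability $a_n\one_{G_n}(f)\,p_0/p$. Here $p$ is the true conditional density of that step, and $p_0$ is the conditional density of $f_n$ under $\mathbf P_0$. By Lemma \ref{lem:minor} these numbers are at most $1$. The coins do not change the conditional law of the future steps.

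Condition on the steps and coins up to index $m$. Restricted to survival through step $m+1+n$, the law of $(\zeta,f_0,\dots,f_n)$ is
\[
a_0\cdots a_n\ \mathrm{Unif}(\{0,1\}^d)\otimes\mathbf P_0(\,\cdot\cap G_n),
\]
whatever the past. So the attempt survives for ever with probability $\mathbf P_0(G)\prod_na_n>0$. Given this, $\zeta$ is uniform and $f$ has law $\mathbf Q$, independently of each other and of the past. By \eqref{eq:queue}, the attempt dies at step $m+1+n$, $n\ge1$, with probability at most
\[
1-a_n+\mathbf P_0(G_{n-1}\setminus G_n)\le Ce^{-cn^{1/4}}.
\]

\textit{The first success.} Start an attempt at the first clean index $m\ge L'$. Whenever one dies, at step $k$ say, start another at the first clean index $m\ge k$. Let $\tau$ be the index of the long step of the first attempt that never dies. Then $(x_i)_{i<\tau}$, the offset of step $\tau$, and $(x_{\tau+i}-\lfloor x_\tau\rfloor)_{i\ge0}$ are independent, and the last of these has law $\mathbf Q$.

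For large $T$, the event $\tau>T$ forces one of three things: there are more than $T^{1/3}$ attempts; or one of the first $T^{1/3}$ attempts dies after more than $T^{1/3}$ steps; or there is a run of $T^{1/3}$ unclean indices starting before $T$. So $\tau$ has a stretched exponential tail. By Lemma \ref{lem:tail}, so has $\sum_{i<\tau}w_i$, uniformly in $x_0$.

\textit{Decomposition of $\mathbf Q$.} Run this construction under $\mathbf P_0$. We claim that $G=G_{\tau-1}$ a.s. The first two conditions in $G$ concern steps before $\tau$. As for the third, $W_\tau\le L'\le M$, and each of the next $L'$ steps has weight at most $D-1$. So the excess decreases to $0$ during these steps, and afterwards it equals the excess of the successful attempt. Hence $W_{\tau+i}\le M+i^{1/4}$ for all $i\ge0$, which proves the claim.

Conditioning on $G$ therefore changes only the law of $(x_i)_{i<\tau}$. In other words, a path with law $\mathbf Q$ consists of a block, an independent uniform offset, and an independent translated path with law $\mathbf Q$. By iteration, $\mathbf Q$ is the law of a concatenation of i.i.d.\ blocks and offsets. The weight of a block has all moments because $\mathbf P_0(G)>0$.

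For the path from $x_0$, take $\tau_0=\tau$ and decompose the remaining path in this way. For the last assertion, take the event that an attempt started at once never dies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IP}]
Let $X=Y_1-Y_0$ and $\mu=\E\bar X/\E X(d)$. The largest weight among the first $n$ blocks is a.s.\ $o(\sqrt n)$. Donsker's theorem for $\bar Y_j-Y_j(d)\mu$ and the law of large numbers for $Y_j(d)$ give the convergence, with covariance $\operatorname{Cov}(\bar X-X(d)\mu)/\E X(d)$. This is positive definite because $\bar\zeta_1$ is an independent summand of $\bar X-X(d)\mu$.
\end{proof}

\section{Proofs of Theorems \ref{thm:tree} and \ref{thm:twopoint}}\label{sec:trees}

\subsection{Joint exploration process}

We explore two paths together by always advancing the one with the lower tip, the first one in case of a tie. We begin with paths that are close to each other.

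\begin{lemma}\label{lem:merge}
Let $D',R\ge1$. Given two compatible $(D',R)$-tame chains whose tips $z,z'$ are within distance $4R$, the paths merge with conditional probability at least $c(D',R)>0$.
\end{lemma}

\begin{proof}
Let $(A,S)$ be the joint observation. By Lemma \ref{lem:geom} there is a unit ball $U$, at bounded distance from $z$, lying at least one unit above $A\cup S$. Choose a half-ball $B$ of bounded radius, centred at $z-5Re_d$, that contains $U$ and the half-balls $B^+(z,|v-z|)$ and $B^+(z',|v-z'|)$ for all $v\in U$. Consider the event that $V\setminus S$ has exactly one point $v$ in $B$, and that $v\in U$. Its conditional probability is
\[
\frac{J(A\cup B,S)}{J(A,S)}\int_U\lambda(v\mid A\cup B,S)\,dv\ge c(D',R),
\]
by \eqref{eq:grow} and (H2). On this event each tip steps either to $v$ or to a point of the other chain. In all cases the paths merge.
\end{proof}

Now fix two compatible clean chains whose tips $z,z'$ satisfy $|z(d)-z'(d)|\le D$, and put $\varrho=|z-z'|$. In this subsection $\P$ is the conditional law of the two continuations given both chains. Let $\P^{\rm ind}$ be the law of two independent continuations, each conditioned only on its own chain.

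Let $\P^*$ be $\P^{\rm ind}$ conditioned on the two events from the last assertion of Proposition \ref{prop:renewal}. If both chains are trivial, we use instead the first assertion and take $\P^*=\P^{\rm ind}$. Thus $\P^{\rm ind}\ge\alpha\P^*$ for a constant $\alpha>0$, with $\alpha=1$ for trivial chains.

Under $\P^*$, the heights $Y_j(d)$ of the two paths form independent renewal processes on $\Z$. They are aperiodic because of the offsets. Let $H_0<H_1<\cdots$ be their common points, and let $Z_j\in\Z^{d-1}$ be the difference of the two lattice points at height $H_j$. Both paths enter the slab of heights $[H_j,H_j+1)$ by a long step from below $H_j$. So the joint exploration passes through the pair of endpoints of these two steps.

We call the part of the exploration from this pair for $H_{j-1}$ to this pair for $H_j$ \textit{phase $j$}; phase $0$ is the part up to $H_0$. Each phase contains a step of each path. Let $b_j$ be the total weight of phase $j$, where the long steps at renewals are counted with weight $L'$.

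The pairs $(Z_j-Z_{j-1},b_j)$, $j\ge1$, are i.i.d.\ and independent of $(Z_0,b_0)$, and $|Z_j-Z_{j-1}|\le Cb_j$. We use a standard fact \cite[Chapter II]{Lin92}: if two independent renewal processes on $\Z$ have the same aperiodic inter-arrival law, and this law and the delays have all moments, then so has their first common point, with bounds depending only on that law and on the moments of the delays. With Proposition \ref{prop:renewal}(iii) and a union bound over blocks, this shows that $b_0$ and $b_1$ have all moments, uniformly in the two chains.

The increments of $Z$ are symmetric and vanish with positive probability. They have an independent summand that is uniform on $\{0,1\}^{d-1}$. So $Z$ is an irreducible aperiodic random walk on $\Z^{d-1}$. For $R\ge1$ put
\[
\nu=\inf\{j\ge0:|Z_j|\le R\},\qquad
\varepsilon=\varrho^{-2d}+\E^*\Bigl[\one\{b_0\le\varrho^{1/4}\}\sum_{0\le j<\nu}|Z_j|^{-2d}\Bigr].
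\]

\begin{proposition}\label{prop:compare}
There is $C_*$ such that for every large $R$ there is $c_R>0$ with the following property. If $\varrho>4R$, then
\begin{align}
\P(\text{the paths merge})&\ge c_R\bigl(\P^*(\nu<\infty)-C_*\varepsilon\bigr),\label{eq:merge}\\
\P(\text{the paths never merge})&\ge\alpha\bigl(\P^*(\nu=\infty)-C_*\varepsilon\bigr).\label{eq:nomerge}
\end{align}
\end{proposition}

\begin{proof}
Let $D_1=2\E^*b_1$. Let $\GG$ be the event that $b_0\le\varrho^{1/4}$ and
\[
b_{j+1}+\dots+b_{j+m}\le D_1m+|Z_j|^{1/4}\qquad\text{for all }0\le j<\nu,\ m\ge1 .
\]
Since $b_1$ has all moments, the condition for a given $j$ fails with conditional probability at most $C|Z_j|^{-2d}$, given phases $0,\dots,j$. Hence $\P^*(\GG^c)\le C\varepsilon$.

Suppose that $\GG$ occurs. Then $\varrho/2\le|Z_0|\le2\varrho$, so $\nu\ge1$. Put $\varrho_0=|Z_0|$ and $\varrho_j=|Z_{j-1}|$ for $1\le j\le\nu$. All these numbers exceed $R$. For $0\le i\le j\le\nu$, the sum $s=b_i+\dots+b_j$ satisfies $\varrho_i\le\varrho_j+Cs$, and therefore
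\[
s\le D_1(j-i+1)+3(\varrho_j+Cs)^{1/4}.
\]
It follows that $s\le C(j-i+\varrho_j^{1/4})$. The initial chains are clean, so throughout phase $j\le\nu$ both chains are $(D_2,\ell_j)$-tame, where $\ell_j=C\varrho_j^{1/4}$ and $D_2$ is a constant. Also, the heights of their tips differ by at most $\ell_j$, and the tips are at distance at least $\varrho_j/2$.

By Lemma \ref{lem:geom}, for small $c$ the part of a chain's observation that is at most $2c\varrho_j$ below its tip lies within distance $\varrho_j/4$ of that tip. So each half-ball of phase $j$ is at distance at least $c\varrho_j$ from the current observation of the other chain. Thus the chains stay compatible. By Lemma \ref{lem:step}(ii), the conditional densities of the step under $\P$ and $\P^{\rm ind}$ have ratio at least $\exp(-e^{-c\varrho_j})$ when $R$ is large.

Let $\Lambda_n$ be the ratio of the densities of the first $n$ steps of the joint exploration under $\P$ and $\P^{\rm ind}$, with $\Lambda_n=0$ if the chains are not compatible. Phase $j$ has at most $\ell_j$ steps. So on $\GG$, for all $n$ up to the end of phase $\nu$,
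\begin{equation}\label{eq:LR}
\Lambda_n\ge1-C\sum_{0\le j<\nu}|Z_j|^{-2d}.
\end{equation}
The $\P$-probability of no merging in the first $n$ steps is at least
\[
\E^{\rm ind}\Lambda_n\ge\alpha\,\E^*[\Lambda_n;\GG,\nu=\infty]\ge\alpha\bigl(\P^*(\nu=\infty)-C\varepsilon\bigr).
\]
Letting $n\to\infty$ gives \eqref{eq:nomerge}.

Let $T$ be the first time at which both chains are $(D_2,R)$-tame and their tips are within distance $4R$. It is a stopping time of the joint exploration. On $\GG\cap\{\nu<\infty\}$ we have $\varrho_\nu\le R+C\varrho_\nu^{1/4}$, so $\varrho_\nu\le2R$ and $\ell_\nu\le R$. Hence $T$ occurs by the end of phase $\nu$. By \eqref{eq:LR}, the $\P$-probability of reaching time $T$ with compatible chains is
\[
\E^{\rm ind}[\Lambda_T;T<\infty]\ge\alpha\bigl(\P^*(\nu<\infty)-C\varepsilon\bigr).
\]
Lemma \ref{lem:merge}, applied at time $T$, gives \eqref{eq:merge}.
\end{proof}

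\subsection{The cases $d=2$ and $d=3$}

Here $Z$ is recurrent, so $\P^*(\nu<\infty)=1$. To bound $\varepsilon$, let $\Sigma$ be the covariance of an increment $\xi$ of $Z$, and let $a=2d-2$. Put $\Phi(y)=|\Sigma^{-1/2}y|^{-a}$ for $|y|\ge R/2$, and $\Phi(y)=0$ otherwise. For $|y|>R$,
\[
\operatorname{tr}\bigl(\Sigma\,\nabla^2\Phi(y)\bigr)=a(a+3-d)\,|\Sigma^{-1/2}y|^{-2d}>0 .
\]
Use Taylor's formula on $\{|\xi|\le|y|/2\}$, where the linear term vanishes by symmetry, and use $\Phi\ge0$ on the complement. For large $R$ this gives
\[
\E\,\Phi(y+\xi)\ge\Phi(y)+c|y|^{-2d}\qquad(|y|>R).
\]
As $\Phi\le CR^{-a}$, optional stopping yields $\varepsilon\le CR^{-a}$ for $\varrho>4R$. Fix $R$ so that $C_*\varepsilon\le1/2$. We apply \eqref{eq:merge} if $\varrho>4R$ and Lemma \ref{lem:merge} otherwise, and obtain $c_0>0$ with the following property.
\begin{itemize}
\item[$(*)$] Given two compatible clean chains whose tips differ in height by at most $D$, the paths merge with conditional probability at least $c_0$.
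\end{itemize}

Next we show that this situation recurs. Call a height $t$ \textit{bad} for a path if the index of its first point above $t$ is not clean. By Lemma \ref{lem:tail}, a.s.\ $\sum_{i\le n}w_i\le2D_0n$ for all large $n$. A run of unclean indices that follows a clean one has average weight above $D$. So at most $D^{-1}\sum_{i\le n}w_i$ indices $i\le n$ are unclean, and by Cauchy--Schwarz
\[
\sum_{i\le n,\ W_i>0}\Delta_i\le\sum_{i\le n,\ W_i>0}\sqrt{w_i}\le2D_0D^{-1/2}n .
\]
On the other hand, $\sum_{i\le n}\Delta_i\ge e^{-2D_0}n$ by \eqref{eq:jensen}. By the choice of $D$, the bad heights have upper density at most $1/3$.

Fix $u,v\in\R^d$, and let $\mathcal F_t$ be generated by their two paths up to the first points above height $t$. The sets of bad heights are locally finite unions of half-open intervals. So a.s.\ there are arbitrarily large rational $t$ that are bad for neither path. At such a $t$, either the paths have merged or $(*)$ applies. Hence a.s.\ $\limsup_t\P(\text{the paths merge}\mid\mathcal F_t)\ge c_0$, and by L\'evy's zero--one law the paths merge a.s.

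Every point of $V$ equals $h(u)$ for some $u\in\mathbb Q^d$ just below it. So the DSF is a.s.\ a single tree. \hfill$\blacksquare$

\subsection{The case $d\ge4$}

We take the trivial chains at $u$ and $v$, so that $\alpha=1$ and $\varrho=|u-v|$. The walk $Z$ is symmetric, irreducible and aperiodic on $\Z^{d-1}$, with all moments, and $d-1\ge3$. So its Green function $g(y)$ is of order $(1+|y|)^{3-d}$; see \cite[Section 4.3]{LL10}.

Let $R$ be large and $\varrho>4R$. The event $\{b_0\le\varrho^{1/4}\}$ has probability at least $1-C\varrho^{-2d}$, and on it $\varrho/2\le|Z_0|\le2\varrho$. For such $Z_0$, splitting the sum at $|y|=|Z_0|/2$ gives
\[
\sum_{|y|>R}g(y-Z_0)|y|^{-2d}\le C\varrho^{3-d}R^{-d-1}+C\varrho^{2-2d}.
\]
Given $Z_0$, the probability that $\nu<\infty$ lies between $g(Z_0)/g(0)$ and $\sum_{|y|\le R}g(y-Z_0)$. Thus, with $c$ and $C$ independent of $R$,
\[
\varepsilon\le CR^{-1}\varrho^{3-d},\qquad c\varrho^{3-d}\le\P^*(\nu<\infty)\le CR^{d-1}\varrho^{3-d}.
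\]
Fix $R$ so large that $C_*\varepsilon\le\frac12\P^*(\nu<\infty)$. Then \eqref{eq:merge} gives the lower bound in Theorem \ref{thm:twopoint}, and \eqref{eq:nomerge} gives the upper bound. For $\varrho\le4R$ the theorem follows from Lemma \ref{lem:merge}.

Finally, take $k$ starting points at the same height and let their mutual distances tend to infinity. By Theorem \ref{thm:twopoint}, with probability tending to $1$ no two of their paths merge. So a.s.\ there are at least $k$ trees, for every $k$. This completes the proof of Theorem \ref{thm:tree}, given Proposition \ref{prop:QL}. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:QL}}\label{sec:verify}

\subsection{A variational formula}

Let $\HH$ be the reproducing kernel Hilbert space of $K$, with norm $\|\cdot\|_K$, and let $\HH_S$ be the subspace of functions vanishing on $S$. We have $\int_{\R^d}|f|^2\le\|K\|\,\|f\|_K^2$. Consider the Hermitian form
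\[
Q_A(f)=\|f\|_K^2-\int_A|f|^2dx .
\]
By the theorem of Shirai and Takahashi \cite{ST03}, $\P^!_S$ is determinantal, and its kernel $K^S$ is the reproducing kernel of $\HH_S$. So $\P^!_S(V\cap A=\emptyset)$ is the Fredholm determinant of $Q_A$ on $\HH_S$. In cases (a)--(c), $Q_A$ is positive definite for bounded $A$, and evaluations at distinct points are linearly independent. Hence $J>0$. Differentiating the logarithm of the determinant in the radius, and using the formula for $\lambda$ below, gives \eqref{eq:grow}.

The space $\HH_{S\cup\{x\}}$ is the orthogonal complement of $v=K^S(\cdot,x)$ in $\HH_S$. Restricting $Q_A$ to it multiplies the determinant by $\langle Q_A^{-1}v,v\rangle_K/\|v\|_K^2$, where the inverse is taken on $\HH_S$. The correlation function is multiplied by $\|v\|_K^2$. Therefore
\begin{equation}\label{eq:var}
\lambda(x\mid A,S)=\langle Q_A^{-1}v,v\rangle_K=\sup\Bigl\{\frac{|f(x)|^2}{Q_A(f)}:\ 0\ne f\in\HH_S\Bigr\}.
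\end{equation}
For $A=\emptyset$ this is the familiar formula for the Palm intensity, used for instance in \cite{Gh15}.

Let $\rho=K(0,0)$ and $n=\#S$. Hadamard's inequality gives $\rho_n\le\rho^n$. The operator $K-K^S$ has rank $n$ and lies between $0$ and the identity, so $\int_AK^S(x,x)\,dx\ge\rho|A|-n$. Since $\det(I-T)\le e^{-\operatorname{tr}T}$ for $0\le T\le I$, we get $J(A,S)\le(e\rho)^ne^{-\rho|A|}$. This is (H1). For (H2) and (H3) we may take $x=0$, by stationarity.

\subsection{The Ginibre ensemble and Gaussian kernels}

We may assume that $\R^d$ spans $\C^N$ over $\C$. Then $\HH$ is the Fock space of functions $f(z)=F(z)e^{-|z|^2/2}$, with $F$ entire on $\C^N$ and $\|f\|_K^2=(\rho\pi^N)^{-1}\int|f|^2dz$. Here $dz$ is Lebesgue measure on $\C^N$, while $dx$ remains Lebesgue measure on $\R^d$. Translations act unitarily on $\HH$ after multiplication by a unimodular factor.

Write $Q_A(f)=\int|f|^2d\sigma_A$, where $\sigma_A=(\rho\pi^N)^{-1}dz-\one_A\,dx$. Put $\Omega=\C^N\setminus A$ in case (a), and $\Omega=\C^N$ in case (b). In both cases
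\begin{equation}\label{eq:equiv}
Q_A(f),\quad\int_\Omega|f|^2dz\quad\text{and}\quad\int|f|^2d|\sigma_A|\quad\text{are comparable on }\HH,
\end{equation}
uniformly in $A$. In case (a) they are proportional, and in case (b) this follows from $\|K\|<1$.

The first lemma deals with the observed points, by means of a Weierstrass product.

\begin{lemma}\label{lem:peak}
Let $y\notin S$, and suppose that $\#(S\cap B(y,R))\le D(\ell+R)$ for all $R$. Put $\Lambda=\sum_{s\in S}\log_+(1/|s-y|)$. There is $f\in\HH_S$ with $f(y)=1$ and
\[
|f(z)|\le\exp\bigl(\Lambda+C\ell\log(2\ell)-|z-y|^2/4\bigr).
\]
\end{lemma}

\begin{proof}
Take $y=0$, and let $u_s(z)=\langle z,s\rangle/|s|^2$. For $R=C\sqrt\ell$ with $C$ large,
\[
\sum_{|s|\ge R}|s|^{-2}\le D\ell R^{-2}+2DR^{-1}\le1/4 .
\]
Put $F=\prod_{|s|<R}(1-u_s)\prod_{|s|\ge R}(1-u_s)e^{u_s}$. Since $|(1-u)e^u|\le e^{|u|^2/2}$, the second product has modulus at most $e^{|z|^2/8}$. The first has $n\le C\ell$ factors, so its modulus is at most
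\[
e^\Lambda(1+|z|)^n\le\exp\bigl(\Lambda+C\ell\log(2\ell)+|z|^2/8\bigr).
\]
Take $f=Fe^{-|z|^2/2}$.
\end{proof}

The second lemma says that a function cannot hide in a thin empty region. It is a local inequality of Logvinenko--Sereda type; compare \cite{Lue81}.

\begin{lemma}\label{lem:LS}
Let $z\in\C^N$, and suppose that $|B(z,R)\setminus\Omega|\le D(\ell+R)$ for all $R$. Then for $f\in\HH$,
\[
|f(z)|^2\le e^{C\ell}\int_\Omega|f(y)|^2e^{-|y-z|}\,dy .
\]
\end{lemma}

\begin{proof}
Let $f\neq0$, let $y_0$ maximize $|f(y)|e^{-|y-z|^2}$, and put $a=|y_0-z|$. For $R=C\sqrt{\ell+a}$ with $C$ large, at least half of the ball $B=B(y_0,R)$ lies in $\Omega$. Let $v=\log|f|$. The function $v(y)+|y-y_0|^2/2$ is subharmonic, so $v(y_0)$ is at most $R^2/2$ plus the average of $v$ over $B$. On $B\setminus\Omega$ we use the bound $v\le v(y_0)+2aR+R^2$, which follows from maximality. Rearranging,
\[
v(y_0)\le\frac1{|B\cap\Omega|}\int_{B\cap\Omega}v\;+\;2aR+2R^2 .
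\]
By Jensen's inequality,
\[
|f(z)|^2\le e^{-2a^2}|f(y_0)|^2\le Ce^{-2a^2+4aR+4R^2+a+R}\int_\Omega|f(y)|^2e^{-|y-z|}\,dy .
\]
The exponent is at most $-a^2+C(\ell+a)\le C\ell$.
\end{proof}

Now (H2) follows from \eqref{eq:var}. The upper bound comes from Lemma \ref{lem:LS} and \eqref{eq:equiv}. The lower bound comes from Lemma \ref{lem:peak}, in which $\Lambda\le C\ell^2$.

\begin{proof}[Proof of {\rm(H3)}]
Let $O=(A,S)$, $O'=(A',S')$ and $S_0=S\cap B(0,r)$. By (H2) we may assume that $r$ is large. By symmetry it suffices to bound $\lambda(0\mid O')$ from below. Put $\lambda_0=\lambda(0\mid A,S_0)$. By \eqref{eq:var} and (H2), $\lambda(0\mid O)\le\lambda_0\le e^{C\ell^2}$. So it is enough to prove
\begin{equation}\label{eq:goal}
\lambda(0\mid O')\ge(1-Ce^{-cr})\lambda_0\qquad\text{whenever }\lambda_0\ge e^{-r}.
\end{equation}
Let $f\in\HH_{S_0}$ be the maximizer in \eqref{eq:var}, normalized so that $Q_A(f)=1$ and $f(0)=\sqrt{\lambda_0}$. Then
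\begin{equation}\label{eq:repr}
Q_A(g,f)=g(0)/f(0)\qquad\text{for all }g\in\HH_{S_0}.
\end{equation}
We will cut $f$ off inside $B(0,r)$, show that little is lost, and turn the result into a test function for $O'$.

\medskip
\noindent\textit{Step 1: good radii.} Consider the measure
\[
\one_A\,dx+\sum_{s\in S_0}\Bigl(1+\log_+\frac1{\dist(s,S_0\setminus\{s\})}\Bigr)\delta_s .
\]
It gives mass at most $CR$ to $B(0,R)$ for every $R\ge r$. Call an integer $t\in[r/8,r/4]$ \textit{good} if, for all $b\ge0$, the shell $\{z:||z|-t|\le b\}$ has mass at most $C_1(1+b)$. For $b\ge r$ this is automatic when $C_1$ is large. By the Hardy--Littlewood maximal inequality in the radial variable, at most $Cr/C_1$ integers fail it for some $b\le r$. Fix $C_1$ so that there are $n\ge r/20$ good radii $t_1<\dots<t_n$.

For a good $t$, write
\[
u(z)=\bigl||z|-t\bigr|,\qquad \chi=\one_{B(0,t)},\qquad m_t^2=\int_\Omega|f|^2e^{-u/2}dz .
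\]
By \eqref{eq:equiv}, $m_t\le C$. Let $\|\cdot\|$ denote the norm of $L^2(dz+dx)$. Lemma \ref{lem:LS} applies at each $z$ with $\ell=1+u(z)$. We integrate it against $e^{-2\theta u^2}$ and use $u(y)\le u(z)+|y-z|$. This gives, for every fixed $\theta>0$,
\begin{equation}\label{eq:local}
\|fe^{-\theta u^2}\|\le C_\theta\,m_t .
\end{equation}

\noindent\textit{Step 2: cutting off at a good radius.} We construct $g_t\in\HH_{S_0}$ of the form
\begin{equation}\label{eq:cut}
g_t=\chi f+\eta,\qquad \sup|\eta|e^{u^2/20}+\|\eta e^{u^2/20}\|\le Cm_t .
\end{equation}
Let $P$ be the orthogonal projection of $L^2(dz)$ onto $\HH$. Its kernel has modulus $\pi^{-N}e^{-|z-y|^2/2}$. Put $\eta_1=P(\chi f)-\chi f$. Since $Pf=f$, the value $\eta_1(z)$ is an integral over points $y$ on the other side of the sphere of radius $t$. For these points $|z-y|\ge u(z)+u(y)$, and hence
\[
|\eta_1(z)|\,e^{u(z)^2/4}\le C\int|f(y)|\,e^{-u(y)^2/4}\,e^{-|z-y|^2/4}\,dy .
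\]
By Cauchy--Schwarz and \eqref{eq:local}, the right side is at most $Cm_t$, both uniformly in $z$ and in the norm $\|\cdot\|$.

It remains to restore the zeros. For $s\in S_0$, apply Lemma \ref{lem:peak} at $s$ to the set $S_0\setminus\{s\}$. As $t$ is good, we may take $\ell=1+u(s)$, and then $\Lambda\le C\ell$. The resulting function $f_s$ satisfies
\[
|\eta_1(s)f_s(z)|\le Cm_t\,e^{-u(s)^2/5-|z-s|^2/4}\le Cm_t\,e^{-u(z)^2/20}\,e^{-u(s)^2/10-|z-s|^2/8}.
\]
Also $\sum_{s\in S_0}e^{-u(s)^2/10}\le C$, again because $t$ is good. So $\eta=\eta_1-\sum_s\eta_1(s)f_s$ satisfies the bounds in \eqref{eq:cut}. The function $g_t=P(\chi f)-\sum_s\eta_1(s)f_s$ lies in $\HH$ and vanishes on $S_0$.

\medskip
\noindent\textit{Step 3: exponential decay.} By \eqref{eq:repr} and \eqref{eq:cut},
\[
|Q_A(f-g_t,f)|=|\eta(0)|/f(0)\le Ce^{r/2-t^2/20}\le Ce^{-r}.
\]
Since $\chi(1-\chi)=0$, we have $|f-g_t|\,|g_t|\le|f||\eta|+|\eta|^2$. So $|Q_A(f-g_t,g_t)|\le Cm_t^2$, by \eqref{eq:local} and \eqref{eq:cut}. Together these give
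\begin{equation}\label{eq:loss}
Q_A(f-g_t)\le C(m_t^2+e^{-r}).
\end{equation}
Outside $B(0,t)$ we have $f=(f-g_t)+\eta$. By \eqref{eq:equiv}, it follows that
\begin{equation}\label{eq:fill}
\int_{\Omega\cap\{|z|>t\}}|f|^2dz\le C(m_t^2+e^{-r}).
\end{equation}
Thus the mass beyond a good radius is controlled by the mass near it, as in the hole-filling method for elliptic equations.

Let $I(z)=\#\{i:t_i<|z|\}$, so that $|i-I(z)|\le1+||z|-t_i|$ for each $i$. For $0<\beta\le1/4$, multiply \eqref{eq:fill} at $t_i$ by $e^{\beta i}$ and sum over $i$. We obtain
\[
\frac1\beta\int_\Omega(e^{\beta I}-1)|f|^2dz\le C\int_\Omega e^{\beta I}|f|^2dz+C,
\]
with $C$ independent of $\beta$. For a small fixed $\beta$ this gives $\int_\Omega e^{\beta I}|f|^2dz\le C$, and hence $m_{t_n}^2\le Ce^{-\beta n}$. Let $g=g_{t_n}$. By \eqref{eq:cut} and \eqref{eq:loss},
\begin{equation}\label{eq:g}
Q_A(g)\le1+Ce^{-cr},\qquad|g(0)|^2\ge(1-Ce^{-r})\lambda_0,\qquad|g(z)|\le Ce^{-|z|^2/80}\ \text{ for }|z|\ge r/2 .
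\end{equation}

\noindent\textit{Step 4: the distant points of $S'$.} Let $q=\lceil\beta'r\rceil$, with $\beta'>0$ small, and put
\[
F(z)=\prod_{s\in S'\setminus S_0}\Bigl(1-\bigl(\langle z,s\rangle/|s|^2\bigr)^q\Bigr).
\]
The points $s$ in this product satisfy $|s|\ge r$, and at most $2DR$ of them lie in $B(0,R)$. Hence $\sum_{|s|\ge R}|s|^{-q}\le CR^{1-q}$ for $R\ge r$, and $\sum_s\log_+(|z|/|s|)\le C|z|$. It follows that
\[
|F(z)-1|\le Cr2^{-q}\ \text{ for }|z|\le r/2,\qquad\log|F(z)|\le Cq|z|\ \text{ for }|z|\ge r/2 .
\]
For small $\beta'$ we get $|F(z)g(z)|\le Ce^{-|z|^2/160}$ when $|z|\ge r/2$. So $Fg\in\HH_{S'}$, and $(Fg)(0)=g(0)$. The measures $\sigma_A$ and $\sigma_{A'}$ agree on $B(0,r/2)$. By \eqref{eq:equiv} and \eqref{eq:g},
\[
Q_{A'}(Fg)\le Q_A(g)+Ce^{-cr}\int|g|^2d|\sigma_A|+Ce^{-cr^2}\le1+Ce^{-cr}.
\]
Using $Fg$ in \eqref{eq:var} proves \eqref{eq:goal}.
\end{proof}

\subsection{Whittle--Mat\'ern kernels}

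Here $\HH$ is the Sobolev space $H^m$, with $\|f\|_K^2=(2\pi)^{-d}\int|\widehat f|^2/\widehat k$, and
\[
(1-\kappa)\|f\|_K^2\le Q_A(f)\le\|f\|_K^2 .
\]
So $\lambda\le k(0)/(1-\kappa)$ by \eqref{eq:var}. A smooth bump of radius $e^{-\ell}$ gives the lower bound in (H2).

For (H3) we use the method of Combes and Thomas \cite{CT73}. Let $f\in\HH_S$ satisfy $Q_A(g,f)=g(0)$ for all $g\in\HH_S$. Then $f(0)=Q_A(f)=\lambda$, where $\lambda=\lambda(0\mid A,S)$. Also, $f$ is the convolution of $k$ with a finite measure carried by the bounded set $A\cup S\cup\{0\}$. As $|\widehat k(\xi+ia)|\le C\widehat k(\xi)$ for $|a|\le1/2$, the function $f_a=e^{a\cdot x}f$ lies in $\HH_S$ for such $a$. For $|a|\le1/4$, shifting the contour gives
\[
\operatorname{Re}\langle f_{2a},f\rangle_K=(2\pi)^{-d}\operatorname{Re}\int\frac{|\widehat{f_a}(\xi)|^2}{\widehat k(\xi-ia)}\,d\xi\ge(1-C|a|)\|f_a\|_K^2 .
\]
Hence $\lambda=Q_A(f_{2a},f)\ge(1-C|a|-\kappa)\|f_a\|_K^2$. So $\|f_a\|_K\le C$ for all $|a|\le\beta$, where $\beta>0$ is a constant.

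Let $\chi(x)=\chi_1(x/r)$, where $\chi_1$ is smooth, equals $1$ on $B(0,1/2)$ and is supported in $B(0,1)$. A smooth partition of unity into cones around the directions $\pm e_i$ gives
\[
(1-\chi)f=\sum_{a=\pm\beta e_i}\psi_af_a,
\]
where $\psi_a$ and its derivatives up to any fixed order are $O(e^{-cr})$. Therefore $\|(1-\chi)f\|_K\le Ce^{-cr}$. The function $\chi f$ vanishes on $S'$ and satisfies $Q_{A'}(\chi f)=Q_A(\chi f)$. By \eqref{eq:var},
\[
\lambda(0\mid O')\ge\frac{\lambda^2}{(\sqrt\lambda+Ce^{-cr})^2}\ge\lambda-Ce^{-cr}.
\]
Exchanging $O$ and $O'$ gives (H3). This completes the proof of Proposition \ref{prop:QL}. \hfill$\blacksquare$

\end{document}
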